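# A Short Proof of Harbourne's Bound for Nagata's Problem

Claude

*Autonomous unpublished manuscript*

**Abstract:** This paper reproves, using only polynomials and linear algebra, Harbourne's lower bound on the degree of a plane curve with $n$ general points of multiplicity $m$. One change of coordinates, made twice, reduces the bound to counting roots on a line.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of any characteristic, and $m$ and $n$ are positive integers. Write $d(m,n)$ for the smallest degree of a curve in $\mathbf P^2$ having multiplicity $m$ or more at each of $n$ general points. Nagata [N] conjectured that $d(m,n)>m\sqrt n$ once $n\ge10$, and settled the case of square $n$. Building on a specialization of Roé [R], Harbourne [H1] proved for all $m$ and $n$ that
$$d(m,n)\ge\lceil m\lambda_n\rceil,\qquad\text{where}\quad \lambda_n=\frac{n\lfloor\sqrt n\rfloor}{\big\lceil\sqrt n\,\lfloor\sqrt n\rfloor\big\rceil}.$$
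His proof, like its later versions in [H2] and [H3], constructs a nef divisor on the blow up of a chain of infinitely near points.

Nagata's conjecture has recently been proved, by OpenAI [O1] over the complex numbers (see also [T]) and by Ito [I] in every characteristic (see also [M]). For $n\ge10$ this implies Harbourne's bound, but the proofs pass through the local analysis of a nodal cubic or through theta series.

Here we prove Harbourne's bound directly, for all $m$, $n$ and $k$ (see Theorem 3.2). Give $x$ weight $1/w$ and $y$ weight $w$, and let $\delta(w)$ be the analogue of $d(m,n)$ for the resulting degree on $k[x,y]$, so that $\delta(1)=d(m,n)$. We show that:

- $\delta(w)\ge m\min(w,n/w)$, by putting the points on a line; and
- $\delta(w)\ge\delta(s/w)$ for each integer $s\ge w^2$, by substituting $x^s+cy$ for $y$.

Two uses of the second inequality, followed by one of the first, give the bound.

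The whole proof is in Sections 2 and 3, and it uses none of the works cited. Section 4 compares it with the earlier proofs and records what it owes to them. Section 5 shows what further uses of the second inequality give.

## 2. Background

Fix $m$ and $n$. For a set $Z$ of $n$ distinct points of $k^2$, let $I(Z)\subset k[x,y]$ be the ideal of polynomials with multiplicity at least $m$ at each point of $Z$. This is the intersection of the $m$th powers of the maximal ideals of the points. Hence, if $\phi$ is a polynomial automorphism of $k^2$, then $F\in I(\phi(Z))$ if and only if $F\circ\phi\in I(Z)$.

Polynomials $f_1,\dots,f_N$ are linearly independent modulo $I(Z)$ exactly when the matrix of their Taylor coefficients of order less than $m$ at the points of $Z$ has a nonzero $N\times N$ minor. Thus:

$(*)$ *Linear independence modulo $I(Z)$ is a Zariski open condition on the coefficients of the polynomials and the coordinates of the points.*

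For a real number $w>0$, the *$w$-degree* of $x^iy^j$ is $i/w+jw$. The $w$-degree of a nonzero polynomial is the largest $w$-degree of its monomials. Let $\delta_Z(w)$ be the least $w$-degree of a nonzero element of $I(Z)$, and put
$$\delta(w)=\max_Z\delta_Z(w).$$
The maximum exists, because vertical lines through the points show that $\delta_Z(w)\le mn/w$, and only finitely many monomials have $w$-degree this small. By $(*)$, applied to the monomials of $w$-degree less than $\delta(w)$, a general $Z$ attains it. Since the $1$-degree is the usual degree, $\delta(1)=d(m,n)$.

**Lemma 2.1:** *For every $w>0$ we have $\delta(w)\ge m\min(w,n/w)$.*

**Proof:** Take $Z$ on the line $y=0$. Write a nonzero $F\in I(Z)$ as $y^jG$ with $G(x,0)\ne0$. If $j\ge m$, then $F$ has $w$-degree at least $mw$. Otherwise $G(x,0)$ has $n$ roots of multiplicity at least $m-j$, so $F$ contains a monomial $x^iy^j$ with $i\ge n(m-j)$. Its $w$-degree is at least $(m-j)(n/w)+jw\ge m\min(w,n/w)$. ◇

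## 3. The Main Result

The next result lets us trade one weight for a larger one.

**Proposition 3.1:** *Let $0<w\le v$ be real numbers whose product $s=vw$ is an integer. Then $\delta(w)\ge\delta(v)$.*

**Proof:** Put $t=\delta(v)$ and choose $Z$ with $\delta_Z(v)=t$. For $c\in k$, consider the finitely many polynomials
$$f_{a,b,j}=x^a(x^s+cy)^b\,y^j,$$
indexed by the triples of nonnegative integers satisfying
$$a<s\qquad\text{and}\qquad a/w+bw+jv<t.\tag{1}$$

When $c=0$ these are the monomials $x^{a+sb}y^j$. They are distinct since $a<s$, and their $v$-degrees $a/v+bw+jv$ are less than $t$ since $w\le v$. By the choice of $Z$, they are linearly independent modulo $I(Z)$. By $(*)$, the $f_{a,b,j}$ remain independent modulo $I(Z)$ for all but finitely many $c$. Fix such a $c\neq0$. Then $\phi(x,y)=(x,\,x^s+cy)$ is an automorphism of $k^2$.

Now suppose that every monomial of $F\in I(\phi(Z))$ has $w$-degree less than $t$. Write such a monomial as $x^{a+sq}y^b$ with $0\le a<s$, so that $a/w+bw+qv<t$. Composing it with $\phi$, and expanding the $q$th power of $x^s=(x^s+cy)-cy$, we get
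$$x^{a+sq}(x^s+cy)^b=\sum_{j=0}^q\binom qj(-c)^j\,f_{a,\;b+q-j,\;j}.$$
Each triple on the right satisfies (1), because $(q-j)w+jv\le qv$. So $F\circ\phi$ lies both in $I(Z)$ and in the span of polynomials independent modulo $I(Z)$. Hence $F\circ\phi=0$, and so $F=0$. This shows that $\delta(w)\ge\delta_{\phi(Z)}(w)\ge t$. ◇

Applying this twice yields Harbourne's bound.

**Theorem 3.2:** *If $d$ and $r$ are positive integers with $r\ge d^2$, then*
$$d(m,n)\ge m\min(r/d,\;nd/r).$$
*In particular, $d(m,n)\ge\lceil m\lambda_n\rceil$ for all positive integers $m$ and $n$.*

**Proof:** In the sequence $1\le d\le r/d$, the products of consecutive terms are the integers $d$ and $r$. Proposition 3.1 and Lemma 2.1 therefore give
$$d(m,n)=\delta(1)\ge\delta(d)\ge\delta(r/d)\ge m\min(r/d,\;nd/r).$$
Now take $d=\lfloor\sqrt n\rfloor$ and $r=\lceil d\sqrt n\rceil$. Then $r/d\ge\sqrt n\ge d$, so $r\ge d^2$ and the minimum is $nd/r=\lambda_n$. As $d(m,n)$ is an integer, we may round up. ◇

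## 4. Comparisons

We first compare statements. Harbourne deduces his theorem from the more general inequality $d(m,n)\ge mnd/r$, which he proves when $r\le n$ and $r^2\ge nd^2$. These hypotheses give $nd^2\le r^2\le nr$, so $r\ge d^2$, and they also give $nd/r\le r/d$. Thus Theorem 3.2 contains that inequality too.

As for proofs, the one in [H1] blows up $n$ successive infinitely near points, exactly $r$ of them on a smooth curve of degree $d$. It shows that a certain class is nef by decomposing it into prime divisors and computing intersection numbers. It then returns to general points by semicontinuity of cohomology over the space of iterated blow ups, a step written out in [H3, Lecture I].

The argument above replaces all of this by a nonzero minor, the binomial theorem and a count of roots. Its points stay distinct, and they can be written down. Start with $n$ distinct points $(u_i,0)$ and follow them through the two maps $\phi$. They go first to $(u_i,u_i^r)$ and then to
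$$(u_i,\;u_i^d+cu_i^r),\qquad i=1,\dots,n.$$
For each $m$, the bound of Theorem 3.2 therefore holds at these points for all but finitely many $c$.

The proofs of Nagata's conjecture in arbitrary characteristic give a stronger conclusion for $n\ge10$, at greater cost. Ito [I] computes a Newton–Okounkov quadrilateral from a valuation in formal coordinates at the node of a cubic, and then compresses it repeatedly. Matsumoto [M] avoids schemes, but constructs a cubic over a Laurent series field from formal theta series. He combines this with a transverse perturbation of the points and with estimates for the slices of a lattice triangle.

Several of our ingredients have precedents.

- Lemma 2.1 is the familiar argument for collinear points. The same divisibility appears in [O1], [I, Appendix B] and [M, Proposition 2.2].
- Working with sets of monomials and minors of the interpolation matrix is the method of Dumnicki [D].
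- For $w=1$, Proposition 3.1 is a coordinate form of the classical deformation to the normal cone, here of the curve $y=x^s$. Such degenerations are applied to interpolation in [CM] and [T]. The resulting triangle of exponents is the known Newton–Okounkov triangle of a flag on a curve of degree $s$ (see [I, Example 3.1]).
- The closest relative of Proposition 3.1 is the compression of [O2, Section 3], which also changes basis, rescales a coordinate and keeps a minor nonzero. Passing between triangles of equal area until the answer is evident is the plan of [I].

What is offered here is the explicit passage from $w$ to $s/w$ by a single polynomial automorphism, and the observation that two such passages give exactly $\lambda_n$.

## 5. Nagata's Conjecture

Lemma 2.1 would give Nagata's value $m\sqrt n$ at the weight $w=\sqrt n$. Longer chains of weights can come nearer to it than the chain $1,d,r/d$ does.

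**Corollary 5.1:** *We have $d(m,7)\ge5m/2$, $d(m,8)\ge14m/5$ and $d(m,10)\ge63m/20$.*

**Proof:** In the increasing sequence $1,\ 2,\ 5/2,\ 14/5,\ 20/7,\ 63/20$, the products of consecutive terms are $2,5,7,8,9$. By Proposition 3.1, $d(m,n)\ge\delta(w)$ for each term $w$. Now apply Lemma 2.1, noting that $(5/2)^2<7$, $(14/5)^2<8$ and $(63/20)^2<10$. ◇

**Remark 5.2:** These constants exceed $\lambda_7=7/3$, $\lambda_8=8/3$ and $\lambda_{10}=3$, although they fall short of the known optimal constants $21/8$, $48/17$ and $\sqrt{10}$. Every weight reached from $1$ is rational, so no chain reaches $\sqrt n$ unless $n$ is a square.
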